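\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[authoryear,round]{natbib}
\numberwithin{equation}{section}

\newcommand{\IR}{\mathbb{R}}
\newcommand{\IE}{\mathbb{E}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\tr}{{\mathsf T}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}[definition]{Remark}

\begin{document}

\title{\large\bf STEIN'S METHOD IN HIGH DIMENSIONS\\ WITH ONE AUXILIARY FUNCTION}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $X$ be a centred random vector in $\IR^n$ and let $Z$ be a centred Gaussian
vector with the same covariance. The main result of R\"ollin (2013) uses a Stein
coupling to write $\IE h(X)-\IE h(Z)$ as a sum of three remainder terms. We give
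a shorter proof, which replaces the successive Taylor expansions and
intermediate error terms by the differentiation of one explicit function on
$[0,1]$. We also make the regularity assumptions precise and shorten the proof
of R\"ollin's bound for exchangeable vectors with constant sum.
\end{abstract}

\noindent\textit{Keywords:} Stein's method; Stein couplings; Gaussian
interpolation; exchangeable vectors

\section{Introduction}

Consider a centred random vector $X$ in $\IR^n$, a centred Gaussian vector $Z$
with the same covariance matrix, and a smooth function $h:\IR^n\to\IR$. When $n$
is large, the difference
\begin{equation}\label{diff}
  \IE h(X)-\IE h(Z)
\end{equation}
can be small even if the coordinates of $X$ are dependent and none of them is
close to normal. \citet{Rollin2013} describes the dependence by a Stein
coupling, a notion introduced in dimension one by \citet{Chen2010}. His main
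result, Lemma~2.1 both there and here, is an exact formula for \eqref{diff}.
His bounds for local dependence, occupancy, spin systems and last passage
percolation all rest on it.

The original proof interpolates between $X$ and $Z$ and then decomposes the
integrand. It expands the gradient of $h$ along the coupling, adds and subtracts
three error terms, two of which do not occur in the result, and expands twice
more, referring to \citet{Chen2010} for details. Related later arguments follow
the same pattern: see \citet[Theorem~2.1]{Rollin2017} for exponential test
functions and \citet[Theorem~4.1]{Kaur2020} for higher-order expansions. The
original proof is the shortest that we know of in the literature.

The purpose of this note is to remove the decomposition. The two third-order
remainders together form the derivative of a single function, and the
second-order remainder is part of its boundary value. The formula follows on
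taking expectations, with each hypothesis used once. The cancellation we exploit
is the one in the textbook proof of Taylor's theorem. What we add is that one
function accounts for all the remainders and all the auxiliary variables. The
original argument is not long, and we keep its starting point, Gaussian
interpolation and integration by parts. The saving lies in what comes after.

Section~\ref{sec-key} contains the lemma, its proof and a discussion of the
regularity it requires. Section~\ref{sec-coup}, which is not needed for the
lemma, revisits two of R\"ollin's couplings.

\section{The key lemma}\label{sec-key}

We denote partial derivatives by subscripts and put
$\ip{M}{N}=\sum_{k,l}M_{kl}N_{kl}$ for matrices $M$ and $N$. Throughout, $X$ is
centred with covariance matrix $\Sigma=(\sigma_{kl})$, which may be singular,
and $Z\sim\mathrm{MVN}_n(0,\Sigma)$ is independent of all other random
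variables.

Gaussian interpolation goes back to \citet{Slepian1962} and \citet{Stein1972}.
With $Y_t=\sqrt t\,X+\sqrt{1-t}\,Z$, it reads
\begin{equation}\label{path}
  \IE h(X)-\IE h(Z)=\int_0^1\IE\,\partial_t h(Y_t)\,dt,\qquad
  2\partial_t h(Y_t)=\Bigl(\frac{X}{\sqrt t}-\frac{Z}{\sqrt{1-t}}\Bigr)
  \cdot\nabla h(Y_t).
\end{equation}
The term in $Z$ is handled by integration by parts: if $g$ is of class $C^2$ and
the entries of $\nabla^2g(Z)$ are integrable, then
\begin{equation}\label{ibp}
  \IE\{Z\cdot\nabla g(Z)\}=\IE\ip{\Sigma}{\nabla^2g(Z)}.
\end{equation}
This is Lemma~2 of \citet{Stein1981}, applied to the functions
$g_k(\Sigma^{1/2}\,\cdot\,)$. The term in $X$ is handled by the coupling.

\begin{definition}
Three random vectors $(X,X',G)$ in $\IR^n$ form a \emph{Stein coupling} if
\begin{equation}\label{sc}
  \IE\{X\cdot\nabla f(X)\}=\IE\{G\cdot(\nabla f(X')-\nabla f(X))\}
\end{equation}
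for every three times differentiable $f$ for which both sides exist.
\end{definition}

\begin{lemma}[\citealp{Rollin2013}]\label{key}
Suppose that $(X,X',G)$ is a Stein coupling, and write $D=X'-X$. Suppose that a
random vector $\tilde D$ and a random matrix $S$ satisfy
\begin{equation}\label{cond}
  \IE(GD^\tr\mid X)=\IE(G\tilde D^\tr\mid X),\qquad \IE(S\mid X)=\Sigma.
\end{equation}
For an arbitrary random vector $X''$, put $D'=X''-X$ and
\begin{align*}
  R_1(t)&=\sum_{k,l}(G_k\tilde D_l-S_{kl})\,h_{kl}(Y_t+\sqrt t\,D'),\\
  R_2(t,u)&=\sum_{k,l,m}(G_k\tilde D_l-S_{kl})D'_m\,h_{klm}(Y_t+u\sqrt t\,D'),\\
  R_3(t,u)&=\sum_{k,l,m}G_kD_lD_m\,h_{klm}(Y_t+u\sqrt t\,D).
\end{align*}
If $h$ is three times differentiable and the expectations involved exist, then
\begin{equation}\label{main}
\begin{split}
  \IE h(X)-\IE h(Z)
  &=\frac12\int_0^1\IE R_1(t)\,dt
   -\frac12\int_0^1\!\!\int_0^1 t^{1/2}\,\IE R_2(t,s)\,ds\,dt\\
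  &\quad+\frac12\int_0^1\!\!\int_0^1\!\!\int_0^1
     s\,t^{1/2}\,\IE R_3(t,sr)\,dr\,ds\,dt.
\end{split}
\end{equation}
Consequently,
\begin{equation}\label{bound}
  |\IE h(X)-\IE h(Z)|\le\tfrac12\sup_t|\IE R_1(t)|
  +\tfrac13\sup_{t,s}|\IE R_2(t,s)|+\tfrac16\sup_{t,s}|\IE R_3(t,s)|.
\end{equation}
\end{lemma}

\begin{remark}\label{reg}
The original statement mentions only partial differentiability and the existence
of the $\IE R_i$, leaving the rest implicit. We read the regularity assumptions
as follows.
\begin{enumerate}
\item[(a)] Differentiability is meant in the Fr\'echet sense, so $h\in C^3$ is
enough. The mere existence of partial derivatives is not; see
Remark~\ref{counter}.
\item[(b)] The expectations and integrals in \eqref{path} and \eqref{main}
converge absolutely.
\item[(c)] For almost every $t$, the variables $X\cdot\nabla h(Y_t)$,
$G\cdot(\nabla h(Y_t+\sqrt t\,D)-\nabla h(Y_t))$ and $h_{kl}(Y_t)$ are
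integrable.
\end{enumerate}
Condition (c) says that \eqref{ibp} and \eqref{sc} can be applied along the
path, which the original proof also needs in its first display.
\end{remark}

\begin{proof}[Proof of Lemma~\ref{key}]
Fix $t\in(0,1)$. Put $f(x)=h(\sqrt t\,x+\sqrt{1-t}\,Z)$ and
$A=G\tilde D^\tr-S$, and define
\[
  \psi(u)=G\cdot\nabla f(X+uD)+(1-u)\ip{GD^\tr}{\nabla^2f(X+uD)}
          -\ip{A}{\nabla^2f(X+uD')}.
\]
The derivative of the first term cancels the term obtained by differentiating
$1-u$. Each derivative of $f$ carries a factor $\sqrt t$, so
\[
  \psi'(u)=t^{3/2}\{(1-u)R_3(t,u)-R_2(t,u)\}.
\]
Since $\psi(1)=G\cdot\nabla f(X')-tR_1(t)$, we obtain
\begin{equation}\label{pathwise}
  tR_1(t)+\int_0^1\psi'(u)\,du
  =G\cdot(\nabla f(X')-\nabla f(X))-\ip{GD^\tr-A}{\nabla^2f(X)}.
\end{equation}
Take expectations. On the right, \eqref{sc} replaces the first term by
$X\cdot\nabla f(X)$, and \eqref{cond} replaces $GD^\tr-A$ by $\Sigma$. By
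\eqref{ibp}, the result is
\[
  \IE\bigl\{\sqrt t\,X\cdot\nabla h(Y_t)-t\ip{\Sigma}{\nabla^2h(Y_t)}\bigr\}
  =2t\,\IE\,\partial_th(Y_t).
\]
Dividing by $2t$ and integrating over $t$ gives
\begin{equation}\label{short}
  \IE h(X)-\IE h(Z)=\frac12\int_0^1\!\!\int_0^1
  \IE\bigl\{R_1(t)+\sqrt t\,[(1-u)R_3(t,u)-R_2(t,u)]\bigr\}\,du\,dt.
\end{equation}
This is \eqref{main}, because
$\int_0^1\!\int_0^1s\,\varphi(sr)\,dr\,ds=\int_0^1(1-u)\varphi(u)\,du$. The three
weights have total masses $\frac12$, $\frac13$ and $\frac16$, which gives
\eqref{bound}.
\end{proof}

\begin{remark}\label{details}
Conditions (a)--(c) justify these steps for almost every $t$. The function
$\psi$ is differentiable everywhere and $\psi'$ is almost surely integrable, so
the fundamental theorem of calculus applies \citep[Theorem~7.21]{Rudin1987}. The
left side of \eqref{pathwise} is integrable by (b), and the first term on the
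right by (c); hence so is the last term. By independence, we may then apply
\eqref{sc} given $Z$, \eqref{cond} given $(X,Z)$, and \eqref{ibp} given $X$.

Note that \eqref{sc} is used only for the functions
$x\mapsto h(\sqrt t\,x+\sqrt{1-t}\,z)$. If it fails, let $\sqrt t\,R_0(t)$ be
$X\cdot\nabla f(X)$ minus the first term on the right of \eqref{pathwise}. The
same proof then adds $\frac12\int_0^1t^{-1/2}\,\IE R_0(t)\,dt$ to \eqref{main}.
This is the extension that R\"ollin uses for weak dependence and for the
Curie--Weiss model.
\end{remark}

\begin{remark}\label{suff}
Let $|h|_j$ be the largest supremum norm of a partial derivative of $h$ of
order~$j$. If $|h|_3<\infty$, the derivatives of order $j\le3$ are
$O(1+|x|^{3-j})$. By H\"older's inequality, (b) and (c) then hold whenever $X$,
$X'$, $X''$, $G$ and $\tilde D$ are in $L^3$ and $S$ is in $L^{3/2}$.
\end{remark}

\begin{remark}\label{counter}
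A function of a classical type shows why (a) is needed. On $\IR^2$, let $h(0)=0$
and $h(x)=\chi(x/|x|)$ for $x\ne0$, where $\chi$ is smooth on the circle, equals
$0$ near the axes and equals $1$ near the diagonal. By induction, partial
derivatives of every order exist everywhere and vanish on the axes. They also
vanish on the diagonal. Take $X=(\xi,\xi)$ with $\xi$ uniform on $\{-1,0,1\}$,
and let $X'=X''=0$, $G=\tilde D=-X$ and $S=\Sigma$. Then \eqref{sc} and
\eqref{cond} hold. All the $R_i$ vanish, since $X$ and $Z$ lie on the diagonal,
and yet $\IE h(X)-\IE h(Z)=-1/3$.
\end{remark}

\section{Couplings}\label{sec-coup}

In this section $h$ is three times differentiable with $|h|_3<\infty$, and
$\tau_i^3=\IE|X_i|^3<\infty$. Remark~\ref{suff} applies to both couplings below,
and by Remark~\ref{details} it suffices to check \eqref{sc} when
$|f|_3<\infty$. We write $e_i$ for the $i$th unit vector and
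$\sigma_i^2=\sigma_{ii}$, and we take $\tilde D=D$.

\subsection{Independent coordinates}

Formula \eqref{short} keeps $R_2$ and $R_3$ under one integral, where they can
partly cancel. This lowers the constant $5/6$ in Theorem~3.1 of
\citet{Rollin2013}, although Lindeberg's method still gives a slightly smaller
one.

\begin{theorem}
If the coordinates of $X$ are independent, then
\[
  |\IE h(X)-\IE h(Z)|\le\frac12\sum_i\tau_i^3\|h_{iii}\|_\infty.
\]
\end{theorem}

\begin{proof}
We use R\"ollin's coupling. With $I$ uniform on $\{1,\dots,n\}$ and independent
of $X$, let
\[
  X'=X''=X-X_Ie_I,\qquad G=-nX_Ie_I,\qquad S=n\sigma_I^2e_Ie_I^\tr.
\]
Clearly \eqref{cond} holds. Given $I$, the variable $X_I$ is independent of
$X'$, which yields \eqref{sc} and $\IE R_1(t)=0$. Moreover,
\[
  (1-u)R_3(t,u)-R_2(t,u)=nX_I(uX_I^2-\sigma_I^2)\,h_{III}(Y_t+u\sqrt t\,D).
\]
The mean of the absolute value is at most
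$(1+u)\sum_i\tau_i^3\|h_{iii}\|_\infty$. Insert this into \eqref{short}.
\end{proof}

\subsection{Constant sum and symmetry}

The next result is Theorem~3.3 of \citet{Rollin2013}. We keep his idea of
permuting coordinates to construct $X'$ and $X''$. For $G$, however, we make the
standard choice for an exchangeable pair \citep{Stein1986,Chen2010}. Then $A$
has rank at most one, and diagonal and off-diagonal terms need no separate
treatment.

\begin{theorem}
Let $n\ge2$, and let $X$ be exchangeable with $\sum_iX_i=0$ almost surely. Then
\[
  |\IE h(X)-\IE h(Z)|\le|h|_2\Bigl(\Var\sum_iX_i^2\Bigr)^{1/2}
  +16\,|h|_3\,n\tau_1^3.
\]
\end{theorem}

\begin{proof}
Let $(I,K)$ and $(J,L)$ be uniformly chosen ordered pairs of distinct indices,
independent of each other and of $X$. Put
\[
  v=e_I-e_K,\quad \Delta=X_K-X_I,\quad D=\Delta v,\quad
  G=\frac{n-1}4D,\quad S=\frac{n\sigma_1^2}2vv^\tr.
\]
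Thus $X'$ is $X$ with coordinates $I$ and $K$ interchanged. If $P$ is the
orthogonal projection onto $\{x:\sum_ix_i=0\}$, then $\IE vv^\tr=2P/(n-1)$ and
$\Sigma=n\sigma_1^2P/(n-1)$. This gives \eqref{cond} and, as $D=-vv^\tr X$, also
$\IE(G\mid X)=-X/2$. The pair $(X,X')$ is exchangeable, so the right side of
\eqref{sc} equals $-2\IE\{G\cdot\nabla f(X)\}$, and \eqref{sc} follows.

Choose a permutation $\pi$, depending only on the four indices, that fixes every
other index and satisfies $\pi(J)=I$ and $\pi(L)=K$. Let $X''_m=X_{\pi(m)}$. By
exchangeability $X''$ is independent of the indices, and $\Delta=X''_L-X''_J$.
Averaging over $(J,L)$ gives
\[
  A=\tfrac14\{(n-1)\Delta^2-2n\sigma_1^2\}vv^\tr,\qquad
  \IE(A\mid X'',I,K)=\tfrac12\Bigl(\sum_iX_i^2-n\sigma_1^2\Bigr)vv^\tr.
\]
Let $\|\cdot\|_1$ be the sum of the absolute values of the entries. Since
$\|vv^\tr\|_1=4$, we have $|\IE R_1(t)|\le2|h|_2(\Var\sum_iX_i^2)^{1/2}$.

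For the other terms we use $\IE|\Delta|^3\le8\tau_1^3$, the inequality
$|a-b|^{3/2}\le a^{3/2}+b^{3/2}$ for $a,b\ge0$, and the fact that $D'$ vanishes
outside the coordinates $I,J,K,L$. These give
\begin{gather*}
  \IE\|A\|_1^{3/2}\le(8+2^{3/2})n^{3/2}\tau_1^3\le(5n\tau_1^2)^{3/2},\qquad
  \IE\|D'\|_1^3\le(8\tau_1)^3,\\
  \IE\|G\|_1\|D\|_1^2=2(n-1)\IE|\Delta|^3\le16n\tau_1^3.
\end{gather*}
By H\"older's inequality $\IE|R_2(t,u)|\le40|h|_3n\tau_1^3$, while
$\IE|R_3(t,u)|\le16|h|_3n\tau_1^3$. Since $40/3+16/6=16$, the claim follows from
\eqref{bound}.
\end{proof}

\end{document}
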